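\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathrm{e}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Cvol}{C_{\mathrm{vol}}}
\newcommand{\Cint}{C_{\mathrm{int}}}
\newcommand{\Csw}{C_{\mathrm{switch}}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}

\title{Response theory at fixed temperature for weakly interacting quantum spin systems}
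\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Henheik, Lemm and Wessel recently justified response theory for form-bounded perturbations of on-site gapped spin systems, provided that the temperature vanishes like a power of the adiabatic parameter.
We show that an inverse temperature logarithmic in the small parameters suffices, and we remove the form bound.
For translation-invariant systems, and for spatial averages in general, we obtain an expansion at every \emph{fixed} temperature, uniformly in the volume, in time and in the duration of the switching.
After smoothing in time, the thermal error for a perturbation of size $\eps$ is $O(\eps\,\e^{-\gamma\beta})$, where $\gamma$ approaches the on-site gap as the interaction becomes weak.
Examples show that this rate is optimal and that the spatial average cannot be dropped.
\end{abstract}

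\section{Introduction and main results}

Response theory describes how expectation values change when a perturbation of size $\eps$ is switched on over a long time $1/\eta$.
Its first order is \emph{Kubo's formula}~\cite{Kubo}.
For gapped ground states of extended systems the expansion is known to all orders, uniformly in the volume~\cite{BDF,MT,Teufel}, thanks to the quasi-locality of the spectral flow~\cite{HW,BMNS}.

Much less is known for Gibbs states at inverse temperature $\beta<\infty$.
Greenblatt, Lange, Marcelli and Porta~\cite{GLMP} obtained linear response for weakly interacting fermions in $D$ dimensions when $\beta\gg\eta^{-D-2}$.
Henheik, Lemm and Wessel~\cite{HLW}, building on~\cite{AHLW}, treated spin systems whose interaction is form bounded by the on-site Hamiltonian.
For $\eta\in[\eps^m,\eps^{1/m}]$, $\alpha\in(0,1)$ and an observable $A$ supported in a connected set $X$, their Theorem~1.1 bounds the remainder of order $n$ at time $t$ by
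\begin{equation}\label{eq:HLW}
C\|A\|\,\e^{|X|^{2/\alpha}}\Big(\eps^{n+1}(1+t)^{2D+1}+\e^{v(1+t)/\eta}\,\e^{-c\beta^{(1-\alpha)/D}}\Big).
\end{equation}
This is useful for $\beta\gtrsim\eta^{-D/(1-\alpha)}$.
In both works the temperature must vanish as the switching becomes slow.
Structural obstructions to an exact adiabatic theorem at fixed temperature are discussed in~\cite{JPT}.
Here we determine how much of response theory survives when the temperature is held fixed.

\subsection{Main results}

Let $\Lambda$ be a finite set with an integer-valued metric $d$ whose closed balls satisfy $|B_r(x)|\le\Cvol(1+r)^D$.
Subsets of $\mathbb Z^D$ and discrete tori are examples.
Each site carries the space $\mathbb C^q$, and $\cA_X$ denotes the operators supported in $X$.
We consider
\begin{equation}\label{eq:model}
H_0=\sum_{x\in\Lambda}(h_x+j_x),\qquad V=\sum_{x\in\Lambda}v_x,\qquad
\|h_x\|,\|v_x\|\le\Cint,\quad\|j_x\|\le a.
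\end{equation}
All terms are self-adjoint, and $j_x,v_x\in\cA_{B_R(x)}$.
The operator $h_x\in\cA_{\{x\}}$ has $0$ as a simple eigenvalue, and its other eigenvalues are at least $1$.
The form bound of~\cite{HLW} with constant $a'$ implies $\|j_x\|\le a'\Cint$, so their systems are included.
Our class is larger, since the ground state of \eqref{eq:model} need not be a product state.

We identify states with density matrices and write $\omega(A)=\tr(\omega A)$.
Let $\omega_{\beta,s}$ be the Gibbs state of $H_s:=H_0+sV$, and put $\omega_\beta:=\omega_{\beta,0}$.
The value $\beta=\infty$ refers to the ground state.
A \emph{switching function} is a smooth $f\colon\mathbb R\to[0,1]$ that vanishes on $(-\infty,-1]$ and equals $1$ on $[0,\infty)$.
The driven state solves
\[
\I\eta\,\dot\rho_t=[H_{\eps f(t)},\rho_t],\qquad\rho_{-1}=\omega_\beta .
\]
The response of an observable $A$ and the remainder of order $n$ are
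\[
\Sigma_A(t):=\rho_t(A)-\omega_\beta(A),\qquad
\cR_A(t):=\Sigma_A(t)-\sum_{j=1}^n\eps^j\sigma^A_{\beta,j}.
\]
The coefficients are defined in \eqref{eq:coeff}.
They do not depend on $\eps,\eta,f,t$, and the first one is Kubo's formula in the form used in~\cite{HLW}.

\begin{theorem}[Response theory at fixed temperature]\label{thm:main}
Fix $D,q,R\in\N$, $\Cvol,\Cint>0$ and $\gamma\in(0,1)$.
There is $a>0$ such that for all $n,m\in\N$ and $\Csw>0$ there are $C,k>0$ with the following property.
Put $N:=m(n+1)+D$.
Take any system \eqref{eq:model}, any switching function with $\|f\|_{C^{N+1}}\le\Csw$, and any
\[
\beta\in(0,\infty],\qquad\eps\in(0,1),\qquad\eta\in(0,\eps^{1/m}],\qquad t\ge0.
\]
Let $r\in\N$, and let $A_x\in\cA_{B_r(x)}$ with $\|A_x\|\le1$ for $x\in\Lambda$.
\begin{itemize}
\item[(i)] For every $x\in\Lambda$,
\[
|\cR_{A_x}(t)|\le Cr^k(1+t)^D\big(\eps^{n+1}+\eta^{-D}\e^{-\gamma\beta}\big).
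\]
\item[(ii)] For every non-empty $Y\subset\Lambda$,
\[
\frac1{|Y|}\sum_{x\in Y}|\cR_{A_x}(t)|\le Cr^k\sqrt{\frac{|\Lambda|}{|Y|}}\,\big(\eps^{n+1}+\eps\,\e^{-\gamma\beta/2}\big).
\]
\item[(iii)] For every $\chi\in C_c^\infty((0,1))$ with $\int\chi=1$, and with a constant depending also on $\chi$,
\[
\frac1{|\Lambda|}\sum_{x\in\Lambda}\Big|\int\chi(u)\,\cR_{A_x}(t+u)\dd u\Big|\le C_\chi r^k\big(\eps^{n+1}+\eps\,\e^{-\gamma\beta}\big).
\]
\end{itemize}
\end{theorem}

Part~(i) is the direct counterpart of \eqref{eq:HLW}, and it uses no more derivatives of $f$.
It gives response theory to order $n$ as soon as
\[
\gamma\beta\ge(n+1)\log(1/\eps)+D\log(1/\eta).
\]
This also improves on the polylogarithmic condition found in \cite[Remark~1.2]{HLW} for locally commuting $H_0$ and $\eps=\eta^2$.

Parts~(ii) and~(iii) do not deteriorate as $\eta\to0$ or $t\to\infty$.
Suppose that $H_0$ and $V$ are translation invariant on a torus and that the $A_x$ are the translates of one local observable $A$.
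Then all remainders coincide, so both bounds hold for $A$ itself.
In particular,
\begin{equation}\label{eq:TI}
\sup_{0<\eta\le\eps^{1/m}}\ \sup_{t\ge0}\ |\cR_A(t)|\le C_A\big(\eps^{n+1}+\eps\,\e^{-\gamma\beta/2}\big),
\end{equation}
uniformly in the size of the torus.
At fixed $\beta$, Kubo's formula thus gives $\Sigma_A/\eps$ as $\eps\to0$ up to an error exponentially small in $\beta$.
Our second result shows that such an error must be present, and that \eqref{eq:TI} is false without translation invariance.

\begin{theorem}[Optimality]\label{thm:opt}
\leavevmode
\begin{itemize}
\item[(a)] Fix a switching function. For every sufficiently small $\eps$ there are a translation-invariant system \eqref{eq:model} with $q=3$, $\Cint=2$, $j_x=0$, and an on-site observable $A$ of norm one, such that for all $\beta\ge1$ the response is constant in $t\ge0$ and
\[
\big|\Sigma_A|_{\eta=\eps^2}-\Sigma_A|_{\eta=\eps^{1/2}}\big|\ge\tfrac14\,\eps\,\e^{-\beta}.
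\]
\item[(b)] Fix $\beta\in(0,\infty)$ and $k\in\N$. There are $c,\Csw>0$ with the following property.
For every even $L\ge4$ and all sufficiently small $\eps$ there are a chain \eqref{eq:model} of length $L$ with $q=2$, $R=1$, $\Cint=2$, $\|j_x\|\le2\eps$, a switching function with $\|f\|_{C^k}\le\Csw$, a value $\eta\in[\eps^2,\eps^{1/2}]$ and an on-site projection $A$ such that
\[
\Sigma_A(0)\ge c\,\eps\sqrt L.
\]
\end{itemize}
\end{theorem}

By~(a), for $m\ge2$ no choice of $\eta$-independent coefficients makes~(iii) true with $\gamma>1$.
Moreover, a remainder $O(\eps^{n+1})$ that is uniform over the class \eqref{eq:model} requires $\beta\ge n\log(1/\eps)-C$, while in~(iii) the condition $\gamma\beta\ge n\log(1/\eps)$ suffices.
Since the coefficients are bounded uniformly in $\Lambda$, (b) shows that the square root in~(ii) is sharp for $|Y|=1$.
We do not determine the best power of $\eta$ in~(i), nor whether the rate $\gamma/2$ in~(ii) can be improved without smoothing in time.

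\subsection{About the proof}

Part~(i) follows the strategy of~\cite{HLW}, which is to compare with the driven ground state.
The gain comes from a bound on $\omega_\beta-\omega_\infty$ that is linear, instead of exponential, in the volume of the observable.
We derive it from the energy--entropy balance inequality \cite[Theorem~5.3.15]{BR} for dressed lowering operators.

This comparison costs the volume of a light cone.
For~(ii) and~(iii) we instead follow the relative entropy of the driven state with respect to the instantaneous Gibbs state, in the spirit of Yau's method~\cite{Yau}.
Entropy balance is also used for adiabatic problems in~\cite{JPT}.
We work in an adiabatic frame of the kind constructed in~\cite{BDF,Teufel}.
There, up to a high power of $\eta$, entropy is produced only by local terms that have the ground state as an eigenvector.
Such terms have exponentially small thermal variance.
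A transportation-cost inequality that keeps track of this variance then closes a Gr\"onwall estimate in the \emph{slow} time variable.
After the switching, the relative entropy is constant.

\section{Mathematical setup}

Constants $C,C_k$ depend only on the parameters fixed in the statement under discussion.
They never depend on $\Lambda,x,r,\beta,\eps,\eta,t$.

\subsection{Localized observables and quasi-local maps}

Let $\Pi_{x,l}$ be the normalized partial trace onto $\cA_{B_l(x)}$. We use the norms
\[
\|b\|_{x,k}:=\|b\|+\sup_{l\ge0}(1+l)^k\|b-\Pi_{x,l}b\|,\qquad
\tn b_x:=\|b\|+\sum_{j\ge0}2^{jD}\|b-\Pi_{x,2^j}b\|.
\]
The second one measures the volume occupied by $b$.
Telescoping gives $b=\sum_{j\ge0}b_j$ with
\begin{equation}\label{eq:tele}
b_j\in\cA_{B_{2^j}(x)},\qquad\sum_j2^{jD}\|b_j\|\le C\tn b_x\le C'\|b\|_{x,D+1}.
\end{equation}
Also, for $l_0\ge1$,
\begin{equation}\label{eq:vol}
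\|b\|\le C\ \text{ and }\ \|b-\Pi_{x,l}b\|\le Cl^{-D-1}\text{ for }l\ge l_0
\quad\Longrightarrow\quad\tn b_x\le C'l_0^D.
\end{equation}

We call $b$ \emph{localized at $x$} if $\|b\|_{x,k}\le C_k$ for all $k$.
We write $G\in\cS$ if $G=\sum_xg_x$ with each $g_x$ self-adjoint and localized at $x$.
A linear map $\mathcal T$ is \emph{quasi-local} if for every $k$ there is $k'$ such that $\|\mathcal Tb\|_{x,k}\le C_k\|b\|_{x,k'}$ for all $x$ and $b$.
Such maps are closed under composition, and those that commute with the adjoint preserve $\cS$.
The next lemma collects standard consequences of Lieb--Robinson bounds; see Appendix~\ref{app}.

\begin{lem}[Locality]\label{lem:loc}
Let $G\in\cS$.
Let $\alpha$ be the Heisenberg evolution, over a time at most $1$, generated by a continuous path in $\cS$.
Let $\tau$ be the Heisenberg evolution, over a time $T$, generated by a possibly time-dependent Hamiltonian with one uniformly bounded term in each $\cA_{B_R(x)}$.
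\begin{itemize}
\item[(a)] There is a constant $v$ such that, for $A\in\cA_{B_r(x)}$ with $\|A\|\le1$,
\begin{align*}
\|(1-\Pi_{x,l})\alpha(A)\|&\le C_k(1+l)^{-k}&&\text{if }l\ge2r,\\
\|(1-\Pi_{x,l})\tau(A)\|&\le C\e^{-l/4}&&\text{if }l\ge2r+vT.
\end{align*}
\item[(b)] The maps $[G,\cdot]$, $\alpha$ and $\tau$ are quasi-local, the last with constants polynomial in $T$.
\item[(c)] We have $\|[G,b]\|\le C\tn b_x$ and $\|bb'\|_{x,k}\le C\|b\|_{x,k}\|b'\|_{x,k}$.
\end{itemize}
\end{lem}

\subsection{Inverse Liouvillian and spectral flow}

Fix $g>0$. A \emph{filter} is a real Schwartz function $w$ with $\int w=1$ and $\operatorname{supp}\widehat w\subset[-g,g]$.
With $\tau^s_u(b):=\e^{\I uH_s}b\,\e^{-\I uH_s}$, define
\[
\cJ_s(b):=\int w(u)\,\tau^s_u(b)\dd u,\qquad
\cI_s(b):=\int w(u)\int_0^u\tau^s_{u'}(b)\dd u'\dd u.
\]
Then
\begin{equation}\label{eq:IJ}
\I[H_s,\cI_s(b)]=\cJ_s(b)-b.
\end{equation}
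Since $\partial_s\tau_u^s(b)=\I\int_0^u\tau^s_{u'}([V,\tau^s_{u-u'}(b)])\dd u'$, Lemma~\ref{lem:loc} shows that $\cI_s$, $\cJ_s$ and all their $s$-derivatives are quasi-local.
The spectral flow~\cite{HW,BMNS} is given by
\[
\partial_sW_s=\I\,\cI_s(V)W_s,\qquad W_0=1,\qquad\alpha_s(b):=W_s^*bW_s.
\]
The map $\alpha_s$ and its $s$-derivatives are quasi-local for $s\in[0,1]$, and \eqref{eq:IJ} gives
\begin{equation}\label{eq:dressH}
\alpha_s(H_s)=H_0+\int_0^s\alpha_{s'}(\cJ_{s'}(V))\dd s'.
\end{equation}
If $H_s$ has a unique ground state vector $\Omega_s$ with gap at least $g$, then the support condition on $\widehat w$ and first-order perturbation theory give
\begin{equation}\label{eq:GS}
\cJ_s(b)\,\Omega_s=\omega_{\infty,s}(b)\,\Omega_s,\qquad
\partial_s\omega_{\infty,s}=\I[\cI_s(V),\omega_{\infty,s}].
\end{equation}

\subsection{Response coefficients}

We set
\begin{equation}\label{eq:coeff}
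\sigma^A_{\beta,j}:=\frac1{j!}\,\omega_\beta\big(\partial_s^j\alpha_s(A)|_{s=0}\big),
\qquad\text{so that}\qquad
\sigma^A_{\beta,1}=-\I\,\omega_\beta\big([\cI_0(V),A]\big).
\end{equation}
In Theorem~\ref{thm:main} we take $g=1/2$ and any fixed filter.
Let $\rho^{\mathrm d}:=W_\eps\,\omega_\beta W_\eps^*$ be the dressed Gibbs state.
For $A\in\cA_{B_r(x)}$ with $\|A\|\le1$, Taylor's theorem gives
\begin{equation}\label{eq:Taylor}
\cR_A(t)=\rho_t(A)-\rho^{\mathrm d}(A)+O(r^k\eps^{n+1}).
\end{equation}

\section{Response theory under equilibrium assumptions}

We deduce Theorem~\ref{thm:main} from a statement that makes no reference to weak interactions.
In this section $H_0$ and $V$ are arbitrary sums of uniformly bounded self-adjoint terms, one in each $\cA_{B_R(x)}$.
We require three properties of $H_s$, uniformly for $s$ in some interval $[0,\eps_0]$ with $\eps_0>0$.

\medskip\noindent\textbf{(GAP) Gapped ground state.}
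The ground state of $H_s$ is unique and has gap at least $g$.

\medskip\noindent\textbf{(CONV) Convergence with rate $\gamma_1$.}
For all $\beta>0$, $r\in\N$ and $A\in\cA_{B_r(x)}$,
\[
|\omega_{\beta,s}(A)-\omega_{\infty,s}(A)|\le Cr^D\|A\|\,\e^{-\gamma_1\beta}.
\]

\noindent\textbf{(MIX) Mixing of distant balls.}
There is $C_{\mathrm{mix}}\ge2$ such that the following holds for all $\beta\in(0,\infty)$, $r\in\N$ and $\delta,\lambda\in(0,1]$.
Suppose that the points of $Y\subset\Lambda$ have mutual distances larger than $\ell:=C_{\mathrm{mix}}(r^D+\log(1/\delta))$, and that $u_x\in\cA_{B_r(x)}$ satisfy $\omega_{\beta,s}(u_x)=0$ and $\|u_x\|\le\lambda$. Then
\[
\Big|\omega_{\beta,s}\Big(\prod_{x\in Y}(1+u_x)\Big)\Big|\le\exp(\delta\lambda^2|Y|).
\]

By \eqref{eq:tele}, (CONV) extends to arbitrary operators:
\begin{equation}\label{eq:conv}
|\omega_{\beta,s}(b)-\omega_{\infty,s}(b)|\le C\tn b_x\,\e^{-\gamma_1\beta}.
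\end{equation}

\begin{theorem}[Response theory to all orders]\label{thm:general}
Assume \textup{(GAP)}, \textup{(CONV)} and \textup{(MIX)}.
Then conclusions \textup{(i)--(iii)} of Theorem~\ref{thm:main} hold for every $\gamma\in(0,\gamma_1)$, with constants that depend also on those in the assumptions.
\end{theorem}

The proof is given in Section~\ref{sec:dyn}.

\begin{rmk}[Choice of coefficients]
By \eqref{eq:GS}, the $\sigma^A_{\infty,j}$ are the Taylor coefficients of $s\mapsto\omega_{\infty,s}(A)$.
By \eqref{eq:conv}, $\sigma^A_{\beta,j}-\sigma^A_{\infty,j}=O(\e^{-\gamma_1\beta})$.
The bounds therefore remain true with the ground state coefficients.
The same argument applies to the higher-order coefficients of~\cite{HLW}, which are also thermal expectations of quasi-local maps applied to $A$.
\end{rmk}

\section{Proof of Theorem~\ref{thm:main} via equilibrium estimates}

\begin{theorem}[Equilibrium estimates]\label{thm:eq}
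Fix $D,q,R,\Cvol,\Cint$ and $\gamma_1\in(0,1)$.
There is $a_0>0$ such that every $H_0$ as in \eqref{eq:model} with $\|j_x\|\le a_0$ satisfies, at $s=0$ and with uniform constants, \textup{(GAP)} with $g=1/2$, \textup{(CONV)} with rate $\gamma_1$, and \textup{(MIX)}.
\end{theorem}

The stability of the gap is well known, see for instance~\cite{Yar,MZ}. We include a proof because it comes with that of (CONV).
The bound in (CONV) should be compared with $C\e^{C|X|-c\beta}$ in \cite[Theorem~4.1]{HLW}.
As observed in that paper, one cannot do better than linear growth in the volume and a rate equal to the gap.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\gamma_1=(1+\gamma)/2$, $a=a_0/2$ and $\eps_0=\min\{1,a/\Cint\}$.
For $s\le\eps_0$, Theorem~\ref{thm:eq} applies to $H_s$, whose interaction is $j_x+sv_x$.
Now apply Theorem~\ref{thm:general}.
\end{proof}

\section{Proof of Theorem~\ref{thm:eq}}

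Write $H^\circ=\sum_xh_x$ and $J=\sum_xj_x$.
Let $|0\rangle,\dots,|q-1\rangle$ be an eigenbasis of $h_x$ with $h_x|0\rangle=0$.
Put $P_x=|0\rangle\langle0|_x$, $c_{x,i}=|0\rangle\langle i|_x$ for $i\ge1$, and $\Omega=\bigotimes_x|0\rangle$.
Constants in this section are independent of $a_0\le1$.

\subsection{Density of excitations: (GAP) and (CONV)}

For a state $\omega$, let $p(\omega):=\max_{x,i}\omega(c_{x,i}^*c_{x,i})$.

\begin{lem}\label{lem:vac}
If $b\Omega=0$, then $\omega(b^*b)\le Cp(\omega)\tn b_x^2$.
If also $b^*\Omega=0$, then $|\omega(b)|\le Cp(\omega)\tn b_x$.
\end{lem}

\begin{proof}
Let $\mathbb E_j$ be the partial expectation in $\Omega$ over the complement of $B_{2^j}(x)$.
It is a contraction that fixes $\cA_{B_{2^j}(x)}$, so $\|b-\mathbb E_jb\|\le2\|b-\Pi_{x,2^j}b\|$.
Hence $b_0:=\mathbb E_0b$ and $b_j:=\mathbb E_jb-\mathbb E_{j-1}b$ satisfy \eqref{eq:tele}.
The projection $Q_j:=1-\prod_{y\in B_{2^j}(x)}P_y$ is bounded by $\sum_{y\in B_{2^j}(x)}\sum_ic_{y,i}^*c_{y,i}$, so $\omega(Q_j)\le C2^{jD}p(\omega)$.

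If $b\Omega=0$, then $b_j\Omega=0$. Thus $b_j=b_jQ_j$ and $\omega(b_j^*b_j)^{1/2}\le\|b_j\|\,\omega(Q_j)^{1/2}$.
If also $b^*\Omega=0$, then $b_j=Q_jb_jQ_j$ and $|\omega(b_j)|\le\|b_j\|\,\omega(Q_j)$.
Sum over $j$.
\end{proof}

Let $s_1\in(0,1]$ be maximal such that $H^\circ+sJ$ has a unique ground state with gap at least $1/2$ for all $s\in[0,s_1]$.
Let $\alpha$ be the spectral flow along this path at $s_1$.
As in~\cite{MZ}, we pass to the unitarily equivalent Hamiltonian $\widehat H:=\alpha(H^\circ+s_1J)$, whose ground state is $\Omega$.
By \eqref{eq:dressH}, $\widehat H=H^\circ+\widehat J$ with $\widehat J/a_0\in\cS$, and $\Omega$ is an eigenvector of $\widehat J$.

Given a state $\omega$, choose $c=c_{x,i}$ attaining $p=p(\omega)$.
We have $[H^\circ,c]=-Ec$ with $E\ge1$.
The operator $b=[\widehat J,c]$ annihilates $\Omega$, and $\tn b_x\le Ca_0$.
By Cauchy--Schwarz and Lemma~\ref{lem:vac}, $|\omega(c^*b)|\le C_0a_0p$. Therefore
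\begin{equation}\label{eq:lower}
\omega\big(c^*[\widehat H,c]\big)\le-(1-C_0a_0)\,p.
\end{equation}
We choose $a_0$ so small that $1-C_0a_0\ge\max\{3/4,\gamma_1\}$.

First let $\omega$ be given by an eigenvector $\psi\perp\Omega$ for the second eigenvalue $E_1$ of $\widehat H$, and let $E_0$ be the first.
Then $p>0$, and the left side of \eqref{eq:lower} equals $\langle c\psi,(\widehat H-E_1)c\psi\rangle\ge(E_0-E_1)p$.
So the gap at $s_1$ is at least $3/4$.
By continuity $s_1=1$, which proves (GAP).

Next let $\omega$ be the Gibbs state of $\widehat H$, with eigenvectors $\psi_i$, energies $E_i$ and weights $\omega_i$.
The numbers $\omega_i|\langle\psi_l,c\psi_i\rangle|^2/p$ define a probability measure on pairs $(i,l)$.
By \eqref{eq:lower}, the mean of $E_i-E_l$ is at least $\gamma_1$.
The mean of $\e^{\beta(E_i-E_l)}$ is $\omega(cc^*)/p\le1/p$.
Jensen's inequality now gives
\[
p\le\e^{-\gamma_1\beta}.
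\]
This is the energy--entropy balance argument.

Finally let $A\in\cA_{B_r(x)}$ with $\|A\|\le1$, and let $\cJ$ be the filter map of $H_0$.
Put $b:=\alpha(\cJ A)-\omega_\infty(A)$.
By stationarity, $\omega(b)=\omega_\beta(A)-\omega_\infty(A)$, and by \eqref{eq:GS}, $b\Omega=b^*\Omega=0$.
Splitting the integral defining $\cJ$ at $|u|=l/(2v)$ and using Lemma~\ref{lem:loc}(a), we find $\|(1-\Pi_{x,l})\cJ A\|\le C_kl^{-k}$ for $l\ge4r$.
Applying the same lemma to $\alpha(\Pi_{x,l/2}\cJ A)$ gives this tail bound for $b$ when $l\ge8r$.
Thus $\tn b_x\le Cr^D$ by \eqref{eq:vol}, and Lemma~\ref{lem:vac} proves (CONV).

\subsection{Space-time cluster expansion: (MIX)}

We use a discretization of imaginary time as in~\cite{KT,Yar}, and decrease $a_0$ if necessary.
Assume first that $\|u_x\|\le1$, and consider
\[
Z(z):=\tr\Big(\prod_{x\in Y}(1+z_xu_x)\,\e^{-\beta H_0}\Big).
\]
Fix $\theta$ with $q\e^{3-\theta}\le1/9$.

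\emph{Step 1: polymers.}
Suppose that $\beta\ge\theta$, and write $\beta=L\theta'$ with $L\in\N$ and $\theta'\in[\theta,2\theta]$.
Expand
\[
\e^{-\theta'H_0}=\sum_{I\subset\Lambda}T_I,\qquad
T_I:=\sum_{I'\subset I}(-1)^{|I\setminus I'|}\exp\Big(-\theta'H^\circ-\theta'\sum_{x\in I'}j_x\Big).
\]
The operator $T_I$ collects the terms of the Dyson series in which precisely the $j_x$ with $x\in I$ occur.
Since $H^\circ\ge0$, we get $\|T_I\|\le(\e^{2\theta a_0}-1)^{|I|}$.
Moreover, $T_I$ factorizes over the connected components of the family of balls $B_R(x)$, $x\in I$, and it acts as $\e^{-\theta'h_y}$ on each remaining site $y$.
We split this last factor as $P_y+(1-P_y)\e^{-\theta'h_y}$.

Do this in each of the $L$ time slices, expand the product over $Y$, and attach it to the first slice.
Each resulting term is labelled by a collection of \emph{cells} in $\Lambda\times(\mathbb Z/L\mathbb Z)$.
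There are three types of cells $c$, each with an activity $\nu_c$:
\begin{itemize}
\item interaction cells $B_R(x)\times\{i\}$, with $\nu_c=\e^{2\theta a_0}-1$;
\item excitation cells $\{(y,i)\}$, for the factors $(1-P_y)\e^{-\theta'h_y}$, with $\nu_c=\e^{-\theta}$;
\item observable cells $B_r(x)\times\{1\}$, $x\in Y$, with $\nu_c=|z_x|$.
\end{itemize}
Two cells \emph{touch} if they contain points $(y,i)$ and $(y,i')$ with $i-i'\in\{0,\pm1\}$.
A \emph{polymer} $\Gamma$ is a connected collection of cells, and $|\Gamma|:=\sum_{c\in\Gamma}|c|$.
Its weight $\mathsf w(\Gamma)$ is the term labelled by $\Gamma$, or zero if there is no such term.

A point $(y,i)$ outside all cells carries the rank-one projection $P_y$.
If the trace is written in the product eigenbasis, each index not fixed by these projections belongs to a single polymer.
Hence $Z(z)$ is the sum of $\prod\mathsf w(\Gamma)$ over families of mutually non-touching polymers.
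In the term labelled by $\Gamma$, the operator of the first slice has rank at most $q^{|\Gamma|}$, so
\begin{equation}\label{eq:weight}
|\mathsf w(\Gamma)|\le\prod_{c\in\Gamma}\nu_c\,q^{|c|}.
\end{equation}
If $\beta<\theta$, we use one slice of length $\beta$, leave $\e^{-\beta h_y}$ unsplit, and divide $Z$ by $\prod_y\tr\e^{-\beta h_y}$.
Each of these one-site traces is at least $1$, so the representation and \eqref{eq:weight} hold again.

\emph{Step 2: convergence.}
Let $|z_x|\le\zeta:=\frac19(q\e^3)^{-\Cvol(1+r)^D}$, and put $y_c:=\nu_c(q\e^2)^{|c|}$.
For small $a_0$, each type of cell contributes at most $1/9$ to the sum of $y_c\e^{|c|}$ over the cells containing a given point.
Therefore
\[
\sum_{c'\text{ touching }c}y_{c'}\e^{|c'|}\le|c|.
\]
Let $F_p(c)$ be the sum of $\prod_{c'\in\Gamma}y_{c'}$ over polymers that have a spanning tree of depth at most $p$ rooted at $c$.
Then $F_{p+1}(c)\le y_c\prod_{c'\text{ touching }c}(1+F_p(c'))$, and induction gives $F_p(c)\le y_c\e^{|c|}$.
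It follows that
\[
\sum_{\Gamma'\text{ touching }\Gamma}|\mathsf w(\Gamma')|\,\e^{2|\Gamma'|}\le|\Gamma|\qquad\text{for every polymer }\Gamma.
\]
Under this condition, the Koteck\'y--Preiss theorem (\cite{KP}, in the form of \cite[Theorem~1]{U}) states the following.
The function $\log Z$ is the absolutely convergent sum of $\varphi(\Gamma_1,\dots,\Gamma_p)\prod_i\mathsf w(\Gamma_i)$ over \emph{clusters}, that is, connected sequences of polymers.
The coefficients $\varphi$ are purely combinatorial, and
\begin{equation}\label{eq:KP}
\sum_{\text{clusters touching }\Gamma}|\varphi(\Gamma_1,\dots,\Gamma_p)|\prod_i|\mathsf w(\Gamma_i)|\,\e^{|\Gamma_i|}\le|\Gamma|.
\end{equation}

\emph{Step 3: cumulants.}
For non-empty $X\subset Y$, let $\omega^T(X)$ be the coefficient of $\prod_{x\in X}z_x$ in $\log Z(z)$.
Each cluster contributes one monomial to $\log Z$.
Take $C_{\mathrm{mix}}$ so large that $\ell\ge4r+16R$.
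If $|X|\ge2$, a cluster contributing to $\omega^T(X)$ crosses each of the disjoint annuli $B_{\ell/2}(x)\setminus B_r(x)$, $x\in X$, by cells of diameter at most $2R$.
So its total size $\sum_i|\Gamma_i|$ is at least $|X|\ell/(16R)$.
We apply \eqref{eq:KP} to the observable cell at $x$, with all $|z_y|=\zeta$, and get
\[
\sum_{X\ni x,\ |X|\ge2}|\omega^T(X)|\big(\zeta\,\e^{\ell/(16R)}\big)^{|X|}\le|B_r(x)|.
\]
For large $C_{\mathrm{mix}}$ we have $\zeta\,\e^{\ell/(16R)}\ge|B_r(x)|/\delta$, and hence $\sum_{X\ni x,\,|X|\ge2}|\omega^T(X)|\le\delta$.
If $\|u_x\|\le\lambda$, multilinearity improves this bound to $\delta\lambda^2$.
Also $\omega^T(\{x\})=\omega_\beta(u_x)=0$.

The polynomial $Z(z)/Z(0)$ is affine in each variable.
Comparing its coefficients with those of $\exp(\log Z(z)-\log Z(0))$ shows that $\omega_\beta(\prod_x(1+u_x))$ is the sum of $\prod_i\omega^T(X_i)$ over families of disjoint non-empty sets $X_i\subset Y$.
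Its modulus is therefore at most $\prod_X(1+|\omega^T(X)|)\le\exp(\delta\lambda^2|Y|)$.
This proves (MIX) and Theorem~\ref{thm:eq}.\qed

\section{Relative entropy method: Proof of Theorem~\ref{thm:general}}\label{sec:dyn}

We may assume that the $A_x$ are self-adjoint.
We may also assume $\eps\le\eps_0$, because $|\cR_{A_x}|\le Cr^k$ always holds.
We write $H,\cI,\cJ$ for $H_s,\cI_s,\cJ_s$ at $s=\eps f(t)$.

\subsection{The adiabatic frame and proof of (i)}

The following is a variant of the expansions in~\cite{BDF,MT,Teufel}.

\begin{lem}\label{lem:frame}
There are unitaries $U(t)$ and operators $M(t),Q(t)\in\cS$, with $U=1$ and $M=Q=0$ for $t\notin(-1,0)$, such that $UQU^*\in\cS$ and
\begin{equation}\label{eq:frame}
\widetilde H:=U^*HU-\I\eta\,U^*\dot U=H-\eta\,\cI(\dot H)+\eps\eta\,\cJ(M)+\eps\eta^{N+1}Q.
\end{equation}
\end{lem}

\begin{proof}
For $j=0,\dots,N$ we construct $U_j,M_j,Q_j$ satisfying \eqref{eq:frame} with $j$ in place of $N$, such that $M_j$, $Q_j$ and their first $N-j$ derivatives lie in $\cS$.
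Start from $U_0=1$, $M_0=0$ and $Q_0=\dot f\,\cI(V)$.

Given step $j$, write $\widetilde H_j=H+\eta E_j$. Then $E_j$ and its first $N-j$ derivatives lie in $\cS$. Put
\[
\lambda=\eps\eta^{j+1},\qquad Z=\cI(Q_j),\qquad U_{j+1}=U_j\e^{\I\lambda Z},\qquad\phi_u(b)=\e^{-\I u\lambda Z}b\,\e^{\I u\lambda Z}.
\]
Then $\widetilde H_{j+1}=\phi_1(H)+\eta\phi_1(E_j)+\eta\lambda\int_0^1\phi_u(\dot Z)\dd u$.
Taylor's formula in $u$ turns this into $\widetilde H_j+\I\lambda[H,Z]+\eta\lambda Q_{j+1}$, where
\[
Q_{j+1}=\int_0^1\phi_u\Big(\dot Z+\I[E_j,Z]-(1-u)\,\eps\eta^j\,[[H,Z],Z]\Big)\dd u.
\]
By \eqref{eq:IJ}, $Q_j+\I[H,Z]=\cJ(Q_j)$, so we may take $M_{j+1}=M_j+\eta^jQ_j$.
The required bounds follow from Lemma~\ref{lem:loc} and the identity $(\partial_t\phi_u)(b)=\I\lambda[\phi_u(b),\int_0^u\phi_{u'}(\dot Z)\dd u']$.
All $Q_j$ vanish outside $(-1,0)$, because $\dot f$ and its derivatives do.
\end{proof}

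\begin{proof}[Proof of \textup{(i)}]
Let $A=A_x$ and $T=(1+t)/\eta$.
Let $\tau_{t,u}$ be the Heisenberg propagator of the driven system, so that $\rho_t(A)=\rho_u(\tau_{t,u}A)$.
By Lemma~\ref{lem:loc}(a) and \eqref{eq:vol}, both $\tn{\tau_{t,u}A}_x$ and $\tn{\alpha_\eps A}_x$ are at most $C(r+T)^D$ for $-1\le u\le t$.
Hence \eqref{eq:conv} gives
\[
\rho_t(A)-\rho^{\mathrm d}(A)=\omega_\beta(\tau_{t,-1}A-\alpha_\eps A)
=\omega_\infty(\tau_{t,-1}A)-\omega_{\infty,\eps}(A)+O\big((r+T)^D\e^{-\gamma_1\beta}\big).
\]
By \eqref{eq:GS} and \eqref{eq:frame}, the state $\pi_u:=U(u)\,\omega_{\infty,\eps f(u)}\,U(u)^*$ solves $\I\eta\dot\pi=[H-\eps\eta^{N+1}UQU^*,\pi]$.
It equals $\omega_\infty$ at $u=-1$ and $\omega_{\infty,\eps}$ at $u=t$.
Differentiating $\pi_u(\tau_{t,u}A)$ and using Lemma~\ref{lem:loc}(c), we get
\[
|\omega_\infty(\tau_{t,-1}A)-\omega_{\infty,\eps}(A)|\le\eps\eta^N\int_{-1}^0\|[UQU^*,\tau_{t,u}A]\|\dd u\le C\eps\eta^N(r+T)^D.
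\]
Since $\eta^{N-D}\le\eps^{n+1}$, the claim follows from \eqref{eq:Taylor}.
\end{proof}

\subsection{A transportation-cost inequality with small variance}

Let $S(\rho\|\omega)=\tr\rho(\log\rho-\log\omega)$.
The Gibbs variational principle and the Golden--Thompson inequality give
\begin{equation}\label{eq:DV}
\rho(F)\le S(\rho\|\omega)+\log\omega(\e^F)\qquad\text{for }F=F^*.
\end{equation}
Passing from exponential moments to transportation-cost inequalities in this way is classical~\cite{BG}; see~\cite{DR,DP} for quantum spin systems.
We need a version that is uniform in $\beta$ and improves when the variance is small.

\begin{prop}\label{prop:TC}
For every $\kappa>0$ there are $C,k$ with the following property.
Let $\omega=\omega_{\beta,s}$ with $\beta<\infty$ and $s\in[0,\eps_0]$, and let $\vartheta\in(0,1]$.
Let $b_x$, $x\in Y$, be self-adjoint with $\|b_x\|_{x,k}\le1$ and $\Var_\omega(b_x)\le\vartheta$.
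Then every state $\rho$ satisfies, with $S=S(\rho\|\omega)$,
\[
\sum_{x\in Y}|\rho(b_x)-\omega(b_x)|\le C\vartheta^{-\kappa}\big(\sqrt{\vartheta|Y|S}+S\big).
\]
\end{prop}

\begin{proof}
Suppose first that $b_x\in\cA_{B_r(x)}$, $\|b_x\|\le1$ and $\Var_\omega(b_x)\le\vartheta$.
Take $\ell$ from (MIX) with $\delta=\vartheta$.
Greedy colouring splits $Y$ into $K\le C(r^D+\log(1/\vartheta))^D$ sets $Y_i$ whose points have mutual distances larger than $\ell$.
Put $b'_x=\pm(b_x-\omega(b_x))$, with the sign for which $\rho(b'_x)\ge0$.

For $0<\lambda\le1/5$ we have $1\le m_x:=\omega(\e^{\lambda b'_x})\le1+\lambda^2\vartheta$.
The operator $u_x:=\e^{\lambda b'_x}/m_x-1$ satisfies $\omega(u_x)=0$ and $\|u_x\|\le2\sinh(2\lambda)\le5\lambda$.
Since the $b'_x$ with $x\in Y_i$ commute, \eqref{eq:DV} and (MIX) give
\[
\lambda\sum_{x\in Y_i}\rho(b'_x)\le S+26\lambda^2\vartheta|Y_i|.
\]
Summing over $i$ and optimizing over $\lambda\in(0,1/5]$, we obtain
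\begin{equation}\label{eq:TCloc}
\sum_{x\in Y}|\rho(b_x)-\omega(b_x)|\le C\big(r^D+\log(1/\vartheta)\big)^D\big(\sqrt{\vartheta|Y|S}+S\big).
\end{equation}

In general, put $r_0=\lceil\vartheta^{-\kappa/D^2}\rceil$ and take $k\ge D^2+2+D^2/(2\kappa)$.
Then $\|b_x-\Pi_{x,r_0}b_x\|\le\sqrt\vartheta$, so $\frac12\Pi_{x,r_0}b_x$ has variance at most $\vartheta$.
For these operators, \eqref{eq:TCloc} gives the claimed bound.
For $r>r_0$, the operators $(\Pi_{x,r}-\Pi_{x,r-1})b_x$ have norm at most $2r^{-k}$.
We rescale them and apply \eqref{eq:TCloc} with $\vartheta=1$.
Together they contribute at most
\[
C\sum_{r>r_0}r^{D^2-k}\big(\sqrt{|Y|S}+S\big)\le C\sqrt\vartheta\,\big(\sqrt{|Y|S}+S\big).\qedhere
\]
\end{proof}

Filtered observables have small variance.
Indeed, for $b=b^*$ the operator $(\cJ_sb-\omega_{\infty,s}(b))^2$ has ground state expectation zero by \eqref{eq:GS}.
So \eqref{eq:conv} and Lemma~\ref{lem:loc} give, for a suitable $k$,
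\begin{equation}\label{eq:var}
\Var_{\omega_{\beta,s}}(\cJ_sb)\le C\|b\|_{x,k}^2\,\e^{-\gamma_1\beta}.
\end{equation}

\subsection{Entropy production}

Fix $0<\kappa\le1/(4n+4)$ with $(1-4\kappa)\gamma_1\ge\gamma$.
At very low temperature the factor $\vartheta^{-\kappa}$ would spoil the Gr\"onwall argument, so in that case we compare with a warmer Gibbs state.
Define $\beta_*$ by $\e^{-\gamma_1\beta_*}=\eps^{2n+2}$, and set
\[
\beta':=\min\{\beta,\beta_*\},\qquad\vartheta:=\e^{-\gamma_1\beta'}.
\]
Then
\begin{equation}\label{eq:par}
\eta^{2N}\le\eps^{2n+2}\le\vartheta,\qquad\eps\vartheta^{-2\kappa}\le1,\qquad\beta'\le C\vartheta^{-\kappa}.
\end{equation}

\begin{prop}\label{prop:ent}
Let $\varrho=\rho^{\mathrm d}$, or let $\varrho=\rho_t$ with $t\ge0$. Then
\[
\frac{S(\varrho\|\omega_{\beta',\eps})}{|\Lambda|}\le
\begin{cases}C\eps^2\vartheta^{1-4\kappa}&\text{if }\beta\le\beta_*,\\ C\eps^{2n+2}&\text{if }\beta>\beta_*.\end{cases}
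\]
\end{prop}

\begin{proof}
Consider either of the paths $\varrho_t=W_{\eps f(t)}\omega_\beta W_{\eps f(t)}^*$ and $\varrho_t=U^*\rho_tU$.
They start at $\omega_\beta$, and for $t\ge0$ they equal $\rho^{\mathrm d}$ and $\rho_t$, respectively.
They solve $\I\eta\dot\varrho_t=[K,\varrho_t]$ with $K=-\eta\cI(\dot H)$ and $K=\widetilde H$, respectively.

Put $\omega^t=\omega_{\beta',\eps f(t)}$ and $y(t)=S(\varrho_t\|\omega^t)/|\Lambda|$.
The von Neumann entropy of $\varrho_t$ is constant, so
\[
|\Lambda|\,y(t)=\mathrm{const}+\beta'\varrho_t(H)+\log\tr\e^{-\beta'H}.
\]
Since $\omega^t([K,H])=0$, differentiation gives
\[
|\Lambda|\,\dot y=\beta'\big(\varrho_t(G)-\omega^t(G)\big),\qquad G:=\dot H+\frac\I\eta[K,H].
\]
By \eqref{eq:IJ} and \eqref{eq:frame}, the factor $1/\eta$ cancels:
\[
G=\eps\,\cJ\big(\dot fV+\I[M,H]\big)+\eps\eta^N\,\I[Q,H],
\]
where $M$ and $Q$ are omitted for the first path.
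In particular, $y$ is constant for $t\ge0$.

By \eqref{eq:var} and \eqref{eq:par}, $G=\eps\sum_xg_x$ with $g_x$ self-adjoint, localized at $x$, and $\Var_{\omega^t}(g_x)\le C\vartheta$.
Proposition~\ref{prop:TC} and \eqref{eq:par} yield
\[
\dot y\le C\eps\vartheta^{-2\kappa}\big(\sqrt{\vartheta y}+y\big)\le C\eps^2\vartheta^{1-4\kappa}+Cy.
\]
Gr\"onwall's inequality on $[-1,0]$ gives $y(0)\le C\big(y(-1)+\eps^2\vartheta^{1-4\kappa}\big)$.

If $\beta\le\beta_*$, then $y(-1)=0$ and we are done.
Otherwise, shift $H_0$ so that its ground state energy is zero.
Using $\beta'<\beta$ and then (CONV), we find
\[
S(\omega_\beta\|\omega_{\beta'})\le\log\tr\e^{-\beta'H_0}=\int_{\beta'}^\infty\omega_u(H_0)\dd u\le C|\Lambda|\vartheta.
\]
Together with \eqref{eq:par}, this gives $y(0)\le C\vartheta=C\eps^{2n+2}$.
\end{proof}

\subsection{Proof of (ii) and (iii)}

The estimates below involve only finitely many of the norms $\|A_x\|_{x,k}$, and $\|A_x\|_{x,k}\le C_kr^k$.
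By linearity we may therefore assume that $\|A_x\|_{x,k}\le1$ for a sufficiently large fixed $k$, and drop the factor $r^k$.

\begin{proof}[Proof of \textup{(ii)}]
Let $\varrho$ be as in Proposition~\ref{prop:ent} and let $S=S(\varrho\|\omega_{\beta',\eps})$.
Proposition~\ref{prop:TC} with variance bound $1$ gives
\[
\frac1{|Y|}\sum_{x\in Y}|\varrho(A_x)-\omega_{\beta',\eps}(A_x)|\le C\Big(\sqrt{S/|Y|}+S/|Y|\Big).
\]
The left side is at most $2$, so the term $S/|Y|$ can be dropped.
By Proposition~\ref{prop:ent}, $\sqrt{S/|\Lambda|}\le C(\eps^{n+1}+\eps\,\e^{-\gamma\beta/2})$.
Add the bounds for $\varrho=\rho_t$ and $\varrho=\rho^{\mathrm d}$, and use \eqref{eq:Taylor}.
\end{proof}

\begin{proof}[Proof of \textup{(iii)}]
If $\beta>\beta_*$, the preceding proof already gives the bound $C\eps^{n+1}$. So let $\beta\le\beta_*$.
Choose a filter $w'$ whose Fourier transform is constant near $0$, and let $\cI',\cJ'$ be the associated maps for $H_\eps$.
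Split $A_x=\cJ'A_x+A_x'$.

For the first part, \eqref{eq:var}, \eqref{eq:par} and Propositions~\ref{prop:TC} and~\ref{prop:ent} give, for all $t\ge0$,
\[
\frac1{|\Lambda|}\sum_x|(\rho_t-\rho^{\mathrm d})(\cJ'A_x)|
\le C\vartheta^{-\kappa}\big(\eps\vartheta^{1-2\kappa}+\eps^2\vartheta^{1-4\kappa}\big)\le C\eps\vartheta^{1-3\kappa}\le C\eps\,\e^{-\gamma\beta}.
\]

The second part oscillates in time. With $\chi_\eta(u)=\eta\chi(\eta u)$,
\[
\int\chi(u)\,\rho_{t+u}(A_x')\dd u=\int(\chi_\eta-\chi_\eta*w')(u)\,\rho_t\big(\tau^\eps_u(A_x)\big)\dd u.
\]
All moments of $w'$ of positive order vanish.
Taylor's formula therefore gives $\|\chi_\eta-\chi_\eta*w'\|_{L^1}\le C_\chi\eta^N\le C_\chi\eps^{n+1}$.

It remains to bound $\rho^{\mathrm d}(A_x')$.
By \eqref{eq:IJ}, $A_x'=-\I[H_\eps,\cI'A_x]$.
Since $\omega_\beta$ commutes with $H_0$,
\[
\rho^{\mathrm d}(A_x')=\omega_\beta(b),\qquad b:=-\I\big[\alpha_\eps(H_\eps)-H_0,\ \alpha_\eps(\cI'A_x)\big].
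\]
By \eqref{eq:dressH}, $\tn b_x\le C\eps$.
The ground state of $H_0$ is also an eigenvector of $\alpha_\eps(H_\eps)$, so $\omega_\infty(b)=0$.
Thus $|\omega_\beta(b)|\le C\eps\,\e^{-\gamma_1\beta}$ by \eqref{eq:conv}.
Adding the three bounds and using \eqref{eq:Taylor} completes the proof of Theorem~\ref{thm:general}.
\end{proof}

\section{Two examples: Proof of Theorem~\ref{thm:opt}}

\subsection{The thermal error is necessary}

On each site $\mathbb C\oplus\mathbb C^2$, with Pauli matrices $\sigma^i$, take
\[
h=0\oplus(1+\eps+\eps\sigma^3),\qquad v=0\oplus(\sigma^1-\sigma^3),\qquad A=0\oplus\sigma^1.
\]
For $\beta\ge1$ and $\eps\le1/2$, the $\mathbb C^2$ block of the one-site Gibbs state has traceless part $-\nu\sigma^3/2$, where
\[
\nu=\frac{\e^{-\beta}(1-\e^{-2\beta\eps})}{\tr\e^{-\beta h}}\ge\frac{\eps\,\e^{-\beta}}3.
\]
This block evolves with the generator $(\eps/\eta)\big((1-f)\sigma^3+f\sigma^1\big)$, which commutes with $\sigma^1$ for $t\ge0$.
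If $\eta=\eps^{1/2}$, the propagator over $[-1,0]$ is $1+O(\eps^{1/2})$, so $\Sigma_A=\nu\,O(\eps^{1/2})$.
If $\eta=\eps^2$, the adiabatic theorem for a gapped two-level system shows that $\sigma^3$ is carried to $\sigma^1+O(\eps)$, so $\Sigma_A=-\nu(1+O(\eps))$.
The implicit constants depend only on $f$. This proves~(a).

\subsection{The spatial average is necessary}

The idea is to collect the small thermal biases of many sites on one site, as in algorithmic cooling~\cite{SV}.
We realize the required unitary by very small oscillations of $f$, using a standard argument from control theory~\cite{JS}.
Step~1 is a special case of the results of~\cite{Mar} on symmetric gates; we give a direct proof.

On the chain $\{1,\dots,L\}$ let $n_x=\sigma_x^+\sigma_x^-$ and $T_{xy}=\sigma_x^+\sigma_y^-+\sigma_x^-\sigma_y^+$.
Choose rationally independent $w_x\in[0,1]$, within $1/L$ of $1$ for odd $x$ and within $1/L$ of $0$ for even $x$. Put
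\[
\mathcal N=\sum_xn_x,\qquad K_0=\sum_xw_xn_x,\qquad K_1=n_1n_2+\sum_{x<L}T_{x,x+1}.
\]
For $\mu\in(0,1]$ and $M\ge1$, to be chosen independently of $\eps$, we take
\[
H_0=\mathcal N+\eps(K_0+\mu K_1),\qquad V=-2K_0,\qquad\eta=\eps\mu/M,\qquad A=n_1.
\]
Then $\eta\in[\eps^2,\eps^{1/2}]$ for small $\eps$.
The operator $\mathcal N$ commutes with $K_0$, $K_1$ and $A$, so it can be dropped from the dynamics.
The remaining generator $M(K_1+\mu^{-1}(1-2f)K_0)$ does not depend on $\eps$.

\emph{Step 1: the available unitaries.}
Let $\mathsf G$ be the closed group generated by all $\e^{\I sK_0}$ and $\e^{\I sK_1}$.
Let $\mathfrak g$ be its Lie algebra, written with self-adjoint matrices.
By Kronecker's theorem, $n_x\in\mathfrak g$.
Hence $T_{x,x+1}=-[n_x,[n_{x+1},K_1]]\in\mathfrak g$, and then $n_1n_2\in\mathfrak g$.
Conjugation by $\e^{\I\pi T_{x,x+1}/2}$ exchanges $n_x$ and $n_{x+1}$, so every $n_xn_y$ lies in $\mathfrak g$.
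This unitary differs from the swap by a diagonal two-site unitary, so $\mathsf G$ contains all permutations of sites.
Thus, for all $x\ne y$, $\mathfrak g$ contains the copy $\mathfrak s$ of $\mathfrak{su}(2)$ generated by $T_{xy}$ and $n_x-n_y$.

Consider the real functions $F$ of the other occupation numbers for which $F\mathfrak s\subset\mathfrak g$.
They form an algebra, because $\mathfrak s$ is spanned by its commutators.
This algebra contains $1$, and it contains each $n_z$, because $n_z(n_x-n_y)\in\mathfrak g$ and $\mathfrak s$ is simple.
So it contains all functions.
Hence $\mathsf G$ contains, up to phases, the transposition of any two configurations that differ by moving one particle.
It therefore contains, up to phases, every permutation of configurations that preserves $\mathcal N$.

\emph{Step 2: the switching function.}
Fix $U_*\in\mathsf G$ and $\delta>0$.
Consider the propagators of $K_1+\phi(\cdot)K_0$ over $[0,s]$, where $s>0$ and $\phi\in C_c^\infty((0,s))$ is real.
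They form a subsemigroup of $\mathsf G$, whose closure contains all $\e^{\I uK_0}$ and all $\e^{-\I sK_1}$ with $s>0$.
A closed subsemigroup of a compact group is a group, so this closure is $\mathsf G$.
Hence finitely many pairs $(s_i,\phi_i)$ give a $\delta$-net of $\mathsf G$.
Fix $M\ge\max\{1,2\max_is_i\}$, and then $\mu$ so small that $\mu\|\phi_i(M\,\cdot)\|_{C^k}\le1$ for all $i$.

We build $f$ from three consecutive pieces, the last of which ends at $t=0$.
The first is a fixed smooth ramp from $0$ to $1/2$ of length $1/4$.
The second has length $s_i/M$ and is a translate of $\frac12-\frac\mu2\phi_i(M\,\cdot)$.
The third is a fixed smooth ramp from $1/2$ to $1$ of length $1/4$.
The ramps are flat at their ends.
Before the first piece $f=0$, and the Gibbs state is stationary.
The norm $\|f\|_{C^k}$ is bounded in terms of $k$ alone.
The propagators of the two ramps lie in $\mathsf G$ and do not depend on $i$.
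We can thus choose $i$ so that the propagator $U$ of the three pieces satisfies $\|U-U_*\|\le\delta$.

\emph{Step 3: the response.}
Let $\langle\cdot\rangle$ be the Gibbs state of $\mathcal N$, in which the $n_x$ are independent with mean $p=(1+\e^\beta)^{-1}$.
It is invariant under $U$. Expanding $\omega_\beta$ in $\eps$ gives
\begin{equation}\label{eq:lim}
\lim_{\eps\to0}\frac{\Sigma_A(0)}\eps=-\beta\,\big\langle(K_0+\mu K_1)(U^*n_1U-n_1)\big\rangle.
\end{equation}
Let $Z=\sum_{i=2}^{L/2}(n_{2i}-n_{2i-1})$.
Pair each configuration that has $(n_1,n_2)=(0,1)$ and $Z>0$ with the one obtained by exchanging the sites $2i-1$ and $2i$ for all $i\ge1$.
Let $U_*\in\mathsf G$ transpose these pairs and fix all other configurations, up to phases.

The two members of a pair have the same probability.
The operator $U_*^*n_1U_*-n_1$ equals $+1$ on the first and $-1$ on the second.
The value of $K_0$ on the second exceeds that on the first by at least the value of $Z$ on the first. Hence
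\[
-\big\langle K_0(U_*^*n_1U_*-n_1)\big\rangle\ge p(1-p)\,\langle\max\{Z,0\}\rangle\ge c_\beta\sqrt L.
\]
The last step uses that $Z$ is a sum of $L/2-1$ independent, identically distributed, symmetric variables, together with $\langle|Z|\rangle\ge\langle Z^2\rangle^{3/2}\langle Z^4\rangle^{-1/2}$.
For sufficiently small $\delta$ and $\mu$, the limit \eqref{eq:lim} is at least $\beta c_\beta\sqrt L/2$. This proves~(b).\qed

\appendix
\section{Proof of Lemma~\ref{lem:loc}}\label{app}

We use the Lieb--Robinson bound~\cite{LR} in the form of \cite[Theorem~3.1]{NSY}.
Let $F>0$ be non-increasing, with $\sum_yF(d(x,y))\le C$ and $\sum_zF(d(x,z))F(d(z,y))\le C_FF(d(x,y))$.
Let $\Phi$ be an interaction, continuous in time, with $\sum_{Z\ni y,z}\|\Phi(Z,t)\|\le KF(d(y,z))$.
Then its evolution $\tau$ over a time $T$ satisfies, for $A\in\cA_X$ and $B\in\cA_{X'}$ with $X\cap X'=\emptyset$,
\[
\|[\tau(A),B]\|\le\frac2{C_F}\|A\|\|B\|\,\e^{2C_FKT}\sum_{y\in X,\,z\in X'}F(d(y,z)).
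\]
By the volume bound, we may take $F(l)=(1+l)^{-k}$ with $k\ge D+2$, or $F(l)=\e^{-l}(1+l)^{-D-2}$.
Since $\Pi_{x,l}$ averages over the unitaries supported outside $B_l(x)$, the norm $\|b-\Pi_{x,l}b\|$ is at most the supremum of $\|[b,B]\|$ over such unitaries $B$.

Every $G\in\cS$ is a sum of self-adjoint terms $g_{y,j}\in\cA_{B_j(y)}$ with $\|g_{y,j}\|\le C_k(1+j)^{-k}$ for all $k$.
So the Lieb--Robinson bound applies to $\alpha$ with every power law, which gives the first claim in~(a).
With the exponential $F$ we get $\|(1-\Pi_{x,l})\tau(A)\|\le C(1+r)^D\e^{CT-(l-r)}$, which gives the second.

Let $A\in\cA_{B_r(x)}$ with $\|A\|\le1$.
For each $j$, at most $C(1+r+j)^D$ of the commutators $[g_{y,j},A]$ are non-zero, and they are supported in $B_{r+2j}(x)$.
Hence $\|[G,A]\|\le C(1+r)^D$, and $\|(1-\Pi_{x,l})[G,A]\|\le C_k(1+l)^{-k}$ for $l\ge2r$.
Each map $\mathcal T$ in~(b) therefore satisfies $\|\mathcal TA\|_{x,k}\le C_k(1+r)^{k+D}$, with an extra factor $(1+T)^k$ for $\tau$.
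Applying this to $b=\Pi_{x,0}b+\sum_{r\ge1}(\Pi_{x,r}-\Pi_{x,r-1})b$ proves~(b) with $k'=k+D+2$.

The first bound in~(c) follows from $\|[G,A]\|\le C(1+r)^D$ and \eqref{eq:tele}.
The second follows from $\|(1-\Pi_{x,l})(bb')\|\le2\|bb'-(\Pi_{x,l}b)(\Pi_{x,l}b')\|$.\qed

\end{document}
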